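# A nonlinear σ-model for manifolds: two-loop exponents of the $M(N,D)$ model near its lower critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gas of $N$-colored tethered manifolds of inner dimension $D$ has been solved at one loop near its upper critical dimension, and at $N=\infty$. We construct an expansion about a second critical curve, $d=2D/(2-D)$, and carry it to two loops for all $N$ and all $0<D<2$. Above an explicit threshold $N_c(D)$, this curve is the lower critical dimension. There we obtain the correlation length exponent and the fractal dimension to second order, with their exact dependence on $N$. Below the threshold we find a stable critical phase of dense manifolds. At $D=1$ the two-loop results of the $O(N)$ nonlinear σ-model are recovered without using its symmetry.

PACS numbers: 05.70.Jk, 11.10.Gh, 64.60.Ak

---

The $O(N)$ model can be studied near four dimensions, at large $N$, and near two dimensions. In its representation as a gas of loops, these limits correspond to rare encounters, to many colors, and to a dense melt. The first two have been extended from loops to objects of higher internal dimension [1]. The third is usually derived from the Goldstone modes of a spin field [2], and no such field is available for manifolds.

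*Self-avoiding tethered manifolds* were treated at one loop in Refs. [3]. Their renormalization rests on the multilocal operator product expansion (MOPE) [4], and two-loop results exist for a single manifold [5]. Wiese and Kardar [1] introduced the $M(N,D)$ model, a gas of such hyperspheres with fugacity $N$. Let

$$
\nu_0=\frac{2-D}{2},\qquad a=\frac{D}{\nu_0},\qquad n=c(D)N ,
$$

where $c(D)$ is their free normalization, with $c(1)=1$. They found that the correlation length diverges as $|t-t_c|^{-\nu/D}$, with

$$
\nu=\nu_0\left[1+\frac{\varepsilon}{2D}\,\frac{1+n/2}{A+1+n/4}\right]+O(\varepsilon^2),
\qquad
\nu_{N=\infty}=\frac{D}{d-a}. \tag{1}
$$

Here $\varepsilon=2D-\nu_0d$ and $A=\Gamma(a/2)^2/[2\nu_0\Gamma(a)]$. The second expression is singular on the curve $d=a$. There $\varepsilon=D$, so the first gives no control at finite $N$.

The curve $d=a$ is known to be marginal for *melts* of polymeric fractals, from Flory-type arguments [6] and a Hartree approximation [7]. For linear chains, the screened interaction and the swelling it causes are well understood [8], as is the relation of dense loops to Goldstone phases [9]. To our knowledge, no renormalization group treatment of the dense $M(N,D)$ model has been given for $D\neq1$.

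Our idea is to use the inverse density of this melt as the coupling constant. Finite manifolds drain mass from the infinite ones, which increases the coupling. Swelling makes the infinite manifolds overlap more, which decreases it. Criticality occurs where these effects balance the dimensional scaling.

We use the normalizations $\int_x=\int d^Dx/S_D$, with $S_D$ the area of the unit sphere in $\mathbb R^D$, together with $\int_p=\pi^{-d/2}\int d^dp$ and $\int_r=(4\pi)^{-d/2}\int d^dr$. Integrals in noninteger $D$ are defined by distance geometry [4]. The Hamiltonian is

$$
\mathcal H=\frac{Z}{4\nu_0}\sum_i\int_x(\nabla r_i)^2+\int_r\left(t\hat\rho+b\hat\rho^2\right),
\qquad
\hat\rho(r)=\sum_i\int_x\int_p e^{ip\cdot(r-r_i(x))}. \tag{2}
$$

For $Z=1$, a free manifold has $\langle e^{ip\cdot(r(x)-r(0))}\rangle=e^{-p^2C(x)}$, with $C(x)=|x|^{2\nu_0}$ if it is infinite. A hypersphere of mass $M=\int_x1\equiv L^D/2$ has the weight

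$$
\frac n2\,\frac{dL}{L}\left(\frac{Z}{L^{2\nu_0}}\right)^{d/2} \tag{3}
$$

per unit volume. This is the measure of Ref. [1] with $\Omega=L^D$. Its polarization bubble, $2b\,(n/8)\int dL\,L^{\varepsilon-1}$, produces the term $n/4$ in Eq. (1).

Our *main result* is an expansion in $\bar\varepsilon=d-a$. Define

$$
n_c=D\,\frac{\Gamma(1+a)}{\Gamma(1+a/2)^2}=\frac2A,
\qquad
b_2=n\,n_c\left(\kappa_1-\kappa_2-\frac1a\right)-I . \tag{4}
$$

The constants $\kappa_1,\kappa_2$ and $I$ depend only on $D$, and are given by the integrals (22) and (18). For $n>n_c$ and small $\bar\varepsilon>0$, there is a critical point with

$$
\boxed{\ \frac D\nu=\bar\varepsilon+\frac{b_2}{(n-n_c)^2}\,\bar\varepsilon^2+O(\bar\varepsilon^3)\ } \tag{5}
$$

The fractal dimension of its manifolds is

$$
d_f=d-\frac{n\bar\varepsilon}{n-n_c}
\left[1-\frac{b_2\bar\varepsilon}{(n-n_c)^2}-\frac{n_ch\,\bar\varepsilon}{n-n_c}\right]+O(\bar\varepsilon^3), \tag{6}
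$$

where $h=\kappa_2+1/a+\frac12\psi(1+a/2)$ and $\psi=\Gamma'/\Gamma$.

Thus the leading singularity of $\nu_{N=\infty}$ persists for every $n>n_c$, and Eq. (5) gives its first correction to all orders in $1/N$. For the choice $c(D)=D$ favored in Ref. [1], the threshold $N_c=n_c/D$ is a central binomial coefficient:

| $D$ | 2/3 | 1 | 4/3 | 3/2 | 8/5 |
|---|---|---|---|---|---|
| lower critical dimension $a$ | 1 | 2 | 4 | 6 | 8 |
| $N_c$ | $4/\pi$ | 2 | 6 | 20 | 70 |

We now derive these formulas, test them at $D=1$, and discuss the resulting phases.

The *dense phase* occurs at negative $t$. Completing the square in Eq. (2) and decoupling it gives the interaction

$$
\int_r\left[\frac{\sigma^2}{4b}+i\sigma\,(\hat\rho-\rho_0)\right],\qquad \rho_0=-\frac t{2b}. \tag{7}
$$

As in Bose condensation, the mass that finite manifolds cannot accommodate resides in macroscopic ones. Giving these a large finite size regulates the infrared, as a magnetic field does for spins. Their density $\rho$ is fixed by the zero mode of $\sigma$. They generate vertices $\rho(-i\sigma)^kS_k/k!$, where $S_k$ are the density cumulants of one manifold per unit mass. For $Z=1$,

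$$
\begin{aligned}
S(p)&\equiv S_2=\int_xe^{-p^2C(x)}=\frac{\Gamma(a/2)}{2\nu_0}\,p^{-a},\\
S_3(p_1,p_2,p_3)&=\int_{x,y}e^{\,p_1\cdot p_2C(x-y)+p_1\cdot p_3C(x)+p_2\cdot p_3C(y)},\\
S_4(p,q)&=\int_{x,y,z}e^{-p^2C(x)-q^2C(y)}\left[\cosh(p\cdot q\,J)-1\right].
\end{aligned} \tag{8}
$$

The momenta in $S_3$ sum to zero, those in $S_4$ are $p,-p,q,-q$, and

$$
J=C(z+x)+C(z-y)-C(z)-C(z+x-y).
$$

The propagator of $\sigma$ is the screened interaction $[\rho S(p)+1/2b]^{-1}$. The term $1/2b$ is of relative order $p^a$, so we drop it, and $\sigma$ enforces $\hat\rho=\rho_0$. Each loop of $\sigma$ lines costs a factor $1/\rho$. Each finite manifold costs $n/\rho$ and counts as one loop.

The *counterterms* follow from the MOPE, which expands short-distance singularities in multilocal operators ordered by power counting. At $d=a$, in units of $p$, the dimensions are

$$
[\hat\rho]=0,\qquad [\sigma]=a,\qquad [\nabla r]=a/2 .
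$$

Second derivatives of $r$ and the intrinsic curvature have dimensions $a+1$ and $a+2$. A single $\nabla r$ is excluded by internal isotropy. The densities of dimension at most $d$ are therefore functions of $\hat\rho$ and its gradients, and functions of $\hat\rho$ multiplying either $\sigma$ or the elastic energy density.

Terms that vanish for $\hat\rho\equiv\rho_0$ are removed by redefining $\sigma$. Apart from a constant, this leaves renormalizations of $\rho$ and $Z$. A renormalization of $n$ would require a constant energy per manifold, which is not the integral of a local density for $0<D<2$. We shall verify explicitly that $Z$ and $\rho$ absorb the subdivergences of our two-loop calculation.

Let $Z(\mu)$ and $\rho(\mu)$ be the stiffness and density of the infinite manifolds, computed with all momentum transfers larger than $\mu$ and all finite manifolds smaller than $L_\mu$, where $L_\mu^{2\nu_0}=Z(\mu)/\mu^2$. Differentiating with respect to $\lambda=-\ln\mu$ sets the softest scale of a diagram equal to $\mu$. The dimensionless coupling and anomalous dimensions are

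$$
T=\frac{Z^{a/2}\mu^{\bar\varepsilon}}{4\nu_0\rho},\qquad
\zeta=-\frac a2\,\partial_\lambda\ln Z,\qquad
\Delta=-\partial_\lambda\ln\rho . \tag{9}
$$

A piece of manifold of extent $1/\mu$ has mass proportional to $L_\mu^D=Z^{a/2}\mu^{-a}$. Hence

$$
\partial_\lambda T=T\,(-\bar\varepsilon+\Delta-\zeta),\qquad d_f=a-\zeta . \tag{10}
$$

At *one loop*, multiplying Eq. (3) by $M$ at $L=L_\mu$ gives $\Delta=nT$. To find $Z$, we impose a small uniform stretch of random orientation. To second order in the stretch, this replaces $C(x)$ by $C(x)+wx^2$ and costs $Zdaw/2$ per unit mass. Denote $\partial_w|_{w=0}$ by a dot. A fluctuation free energy $f$ per unit mass then contributes

$$
\delta Z=\frac{2}{da}\,\dot f . \tag{11}
$$

The Gaussian integral over $\sigma$ gives $f_1=(2\rho)^{-1}\int_p\ln S(p)$, and

$$
\dot S(p)=-p^2\int_xx^2e^{-p^2C(x)}=-\frac{\Gamma(1+a)}{2\nu_0}\,p^{-2a}. \tag{12}
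$$

Restoring $Z$ by rescaling $r$, we obtain

$$
\zeta=n_cT\,\frac{\Gamma(1+a/2)}{\Gamma(1+d/2)}+O(T^2). \tag{13}
$$

At *two loops* it suffices to set $d=a$. Consider first the terms without finite manifolds, which renormalize only $Z$. Wick's theorem gives

$$
f_2=\frac1{\rho^2}\int_{p,q}\left(\frac X{12}-\frac W8\right),\qquad
X=\frac{S_3(p_1,p_2,p_3)^2}{S(p_1)S(p_2)S(p_3)},\qquad
W=\frac{S_4(p,q)}{S(p)S(q)}, \tag{14}
$$

with $(p_1,p_2,p_3)=(p,q,-p-q)$. The derivative $\dot S_3$ follows directly from Eq. (8). Since $\dot J=2x\cdot y$,

$$
\begin{aligned}
\dot S_4=\int_{x,y,z}e^{-p^2C(x)-q^2C(y)}\Big\{&-(p^2x^2+q^2y^2)\left[\cosh(p\cdot q\,J)-1\right]\\
&+2(p\cdot q)(x\cdot y)\left[\sinh(p\cdot q\,J)-p\cdot q\,J\right]\Big\}.
\end{aligned} \tag{15}
$$

We have removed the term linear in $J$. It consists of two one-loop insertions joined by a single $r$ propagator, so it does not belong to the stiffness. The $z$ integral converges at infinity because $J=O(|z|^{-D})$.

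Now call the softest momentum transfer $q$, scale it to unit length, and write $p_\pm=p\pm q/2$. In $X$ there are three choices for this momentum. In $W$ it is either one of the two $\sigma$ momenta, or their sum or difference. Each of these three classes has total weight $1/4$. The two-loop part of $\frac a2\partial_\lambda Z$ is thus $-KT^2$, where

$$
K=\frac{8\nu_0^2}{a\,\Gamma(a/2)}\Bigg\{
\int_{p:\,|p_\pm|>1}\left[\dot W(p_+,p_-)-\dot X(p_+,-p_-,-q)\right]
+\int_{\substack{p:\,1<|p|<\Lambda\\ |p\pm q|>1}}\dot W(p,q)\Bigg\}, \tag{16}
$$

and $\Lambda$ is the ultraviolet cutoff in units of $\mu$. The only possible divergence is at large $p$.

In the first integral, the vertices carrying $p_+$ and $-p_-$ approach each other. Integrated over their separation, their MOPE has the form

$$
\Big(u_0+\sum_{j\ge1}u_jO_j\Big)e^{iq\cdot r},\qquad u_0=\int_xe^{-p_+\cdot p_-C(x)}=O(p^{-a}).
$$

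The operators $O_j$ contain at least two derivatives, so $u_j=O(p^{-2a})$. Let $U_j(q)$ be the integrated correlation of $O_je^{iq\cdot r}$ with $e^{-iq\cdot r}$. Then

$$
S_3=u_0S(q)+\sum_ju_jU_j+\dots,\qquad
S_4(p_+,p_-)=u_0^2S(q)+2u_0\sum_ju_jU_j+\dots .
$$

All displayed terms cancel in $S_4-S_3^2/S(q)$, also in the presence of $w$. The largest remainder is $O(p^{-3a})$ and comes from configurations with all points close together. It involves only the hard scale, so $\partial_w$ supplies another factor $p^{-a}$. The other remainders are already $O(p^{-4a})$. Hence $\dot W-\dot X=O(p^{-2a})$, up to logarithms, and the first integral converges.

In the second integral, $|x|\ll|y|$ and $J\simeq x\cdot\nabla\phi(z)$, with $\phi(z)=C(z)-C(z-y)$. Integration by parts gives $\int_z(\nabla\phi)^2=4\nu_0C(y)$. If $\theta$ is the angle between $p$ and $q$, the terms of order $J^2$ in Eqs. (8) and (15) give

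$$
S_4\simeq-\cos^2\theta\,\dot S(p)S(q),\qquad
\dot S_4\simeq-\frac{2(a+1)}a\cos^2\theta\,\dot S(p)\dot S(q).
$$

Up to corrections suppressed by a positive power of $q/p$, it follows that

$$
\dot W\simeq-\left(1+\frac2a\right)\cos^2\theta\,\frac{\dot S(p)}{S(p)}\,\frac{\dot S(q)}{S(q)} . \tag{17}
$$

The angular average of $\cos^2\theta$ is $1/a$. With Eq. (12), this shows that the limit

$$
I=\lim_{\Lambda\to\infty}\left[K+\left(1+\frac2a\right)n_c^2\ln\Lambda\right] \tag{18}
$$

exists. The logarithm is exactly the one required by renormalization. Indeed, the one-loop term of $\partial_\lambda Z$ is proportional to $Z^{1+a/2}/\rho$, and $Z=1-(2n_c/a)T\ln\Lambda$ to first order. What remains is a contribution $IT^2$ to $\zeta$.

The other two-loop terms contain one $\sigma$ line and one *finite manifold*. For $L=Z=1$, the correlator on the hypersphere at polar angle $\vartheta$ is

$$
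C(\vartheta)=\frac{2\nu_0R^{2\nu_0}}{m(0)}\int_0^\vartheta\frac{m(\varphi)\,d\varphi}{\sin^{D-1}\varphi},
\qquad m(\varphi)=\int_\varphi^\pi d\varphi'\,\sin^{D-1}\varphi', \tag{19}
$$

where the radius obeys $R^Dm(0)=M=1/2$. This solves $\nabla^2C=-2\nu_0/M$ away from the origin. Its leading finite-size correction is therefore $wx^2$ with $w=-1/(aM)$.

Let $g(q)=\int_xe^{-q^2C}/S(q)$ be the ratio of the structure factors of this sphere and of an infinite manifold. It vanishes as $q^a$ at small $q$. By Eq. (12), $g\simeq1+g_1q^{-a}$ at large $q$, with $g_1=\Gamma(a)/[M\Gamma(a/2)]$. We define $\kappa_1,\kappa_2$ by

$$
\int_0^\Lambda\frac{dq}q\,g=\ln\Lambda+\kappa_1+o(1),\qquad
\int_0^\Lambda\frac{dq}q\,\frac{q^a(g-1)}{g_1}=\ln\Lambda+\kappa_2+o(1). \tag{20}
$$

The Mellin transform of the structure factor is proportional to

$$
B(u)=\Gamma(u)\int_0^\pi d\vartheta\,\sin^{D-1}\vartheta\;C(\vartheta)^{-u}. \tag{21}
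$$

Its analytic continuation has poles at $u=a/2$ and $u=a$, whose finite parts give

$$
\kappa_j=-\frac12\,\partial_u\ln\left|\left(\frac{ja}2-u\right)B(u)\right|_{u=ja/2},\qquad j=1,2 . \tag{22}
$$

The $\lambda$-derivative of a mixed diagram has two parts: $q=\mu$ with $L<L_\mu$, and $L=L_\mu$ with $q>\mu$. At $d=a$, the integrand per $d\ln q\,d\ln L$ depends only on $s=qL^{\nu_0}$. The two parts therefore join into one integral over all $s$.

Consider first the stiffness. Moving mass from infinite manifolds to spheres replaces $S$ by $gS$ in the inverse propagator of $\sigma$. The divergence from small spheres converts $\rho_0$ into $\rho(\mu)$. With $\Theta$ the step function, the inverse propagator at $q=\mu$ becomes

$$
\rho S\left[1+nT\int_0^\infty\frac{ds}s\big(g(s)-\Theta(s-1)\big)\right]=\rho S\,(1+n\kappa_1T).
$$

This multiplies the one-loop $\zeta$ by $1-n\kappa_1T$.

For the density, we need the free energy of a sphere relative to the same mass of infinite manifold. At $L=L_\mu$ it is

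$$
\delta F=\frac{M}{2\rho}\int_q(g-1)=n_cT\,(\ln\Lambda+\kappa_2).
$$

In the weight $e^{-\delta F}$, the logarithm converts the bare factor $Z^{a/2}$ of Eq. (3) into $Z(\mu)^{a/2}$. This confirms that $n$ needs no counterterm. There is also a Jacobian, $\nu_0\partial_\lambda\ln L_\mu=1-\zeta/a$.

Collecting all terms of second order in $T$ and $\bar\varepsilon$, we find

$$
\begin{aligned}
\Delta&=nT-n\,n_c\left(\kappa_2+\frac1a\right)T^2,\\
\zeta&=n_cT\left[1-\frac{\bar\varepsilon}2\,\psi\!\left(1+\frac a2\right)\right]+(I-n\,n_c\kappa_1)\,T^2 .
\end{aligned} \tag{23}
$$

The *two-loop flow equation* is then

$$
\partial_\lambda T=-\bar\varepsilon T+b_1T^2+b_2T^3,\qquad
b_1=n-n_c+\frac{n_c\bar\varepsilon}2\,\psi\!\left(1+\frac a2\right). \tag{24}
$$

It has the fixed point $T^*=\bar\varepsilon/b_1-b_2\bar\varepsilon^2/b_1^3$, with eigenvalue $\bar\varepsilon+b_2T^{*2}$. Since $T-T^*$ is linear in $t-t_c$, this eigenvalue is $D/\nu$, which gives Eq. (5). By Eq. (10), every nontrivial fixed point obeys

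$$
d_f=d-\Delta(T^*), \tag{25}
$$

which gives Eq. (6). Note that $I$ drops out of the product $(d-d_f)D/\nu$ at this order.

The limit $D=1$, $d=2$ provides an *independent test*, since the $O(N)$ symmetry has not been used. A unit ring has $C=x(1-x)$, so

$$
B(u)\propto\frac{\Gamma(u)\,\Gamma(1-u)^2}{\Gamma(2-2u)} .
$$

With $\gamma_E$ Euler's constant, this gives $\kappa_1=\gamma_E/2$, $\kappa_2=\gamma_E/2-1$ and $h=0$.

To evaluate $I$, we measure mass by arc length. This multiplies $S_k$ by $2^{k-1}$ and $\rho$ by 2, so that $T=1/\rho$ and $\delta Z=\dot f$. The stretch is $r\to r+vx$, with $\langle v_iv_j\rangle=2w\delta_{ij}$. Set $G_p=1/(p^2+ip\cdot v)$. Summing over the orderings of points on the line gives

$$
\begin{aligned}
S&=G_p+G_{-p},\qquad S_3=\sum_{i\ne j}G_{p_i}G_{-p_j},\\
S_4&=\sum_{k=\pm p}\sum_{l=\pm q}(G_k+G_l)^2G_{k+l}-(G_p^2+G_{-p}^2)S(q)-(G_q^2+G_{-q}^2)S(p)\\
&\qquad+2p\cdot q\,(G_p^2-G_{-p}^2)(G_q^2-G_{-q}^2).
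\end{aligned}
$$

The last term removes the reducible part, as in Eq. (15).

Let $s_i=p_i^2$, let $e_1,e_2,e_3$ be their elementary symmetric polynomials, and put $\alpha=s_1+s_2$ and $\beta=s_1s_2$. Expanding to order $v^2$ yields

$$
\dot X=\frac{e_1^4-5e_1^2e_2+12e_1e_3}{e_3^2}.
$$

Likewise, $\dot W$ is the part even in $q$ of $Y-16(p\cdot q)^2/\beta^2$, where

$$
Y=\frac{2\alpha^4}{\beta^2s_3^2}-\frac{6\alpha^3}{\beta^2s_3}-\frac{10\alpha^2}{\beta s_3^2}+\frac{20\alpha}{\beta s_3}
+\frac{4\alpha^2-10\beta}{\beta^2}-\frac{2\alpha(s_3-\alpha)}{\beta^2}.
$$

The last term is odd in $q$ and integrates to zero. We include it to cancel the linear divergence of the others, so that the three momenta may be permuted under the integral. Summing over cyclic permutations,

$$
e_3^2\sum Y=4e_1^4-26e_1^2e_2+32e_2^2+24e_1e_3,
\qquad
\frac{\dot X}{12}-\frac{\sum Y}{24}=-\frac{(4e_2-e_1^2)^2}{12e_3^2}.
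$$

Since $4e_2-e_1^2=4|p\times q|^2$, the two-loop stiffness is

$$
\delta Z=T^2\int_{p,q}\left[\frac{2(p\cdot q)^2}{p^4q^4}-\frac43\,\frac{|p\times q|^4}{p^4q^4|p+q|^4}\right]. \tag{26}
$$

The first term gives $4T^2\ln^2\Lambda$, the iterate of the one-loop flow. In the second we fix $k=p+q$ and use a Feynman parameter:

$$
\int_p\frac{p_\perp^4}{p^4|k-p|^4}
=\frac94\int_0^1du\,u(1-u)\int_0^\infty\frac{s^2\,ds}{[s+u(1-u)k^2]^4}=\frac3{4k^2}.
$$

This term therefore equals $-2T^2\ln\Lambda$, so $I=2$. We obtain $n_c=2$, $b_2=N-2$, and

$$
\frac1\nu=\bar\varepsilon+\frac{\bar\varepsilon^2}{N-2},\qquad
d-d_f=\frac{N\bar\varepsilon}{N-2}-\frac{N\bar\varepsilon^2}{(N-2)^2}.
$$

These are the known two-loop values of the thermal eigenvalue and of the dimension of the traceless rank-two tensor in the nonlinear σ-model [2].

For general $D$, the expansion also determines *contact exponents*. Two distinct manifolds pinned at a common point have the screened interaction energy $\rho^{-1}\int_pS(p)$, which is $4T$ per unit of $\lambda$. The density of each has dimension $\Delta$. A contact of $k$ distinct manifolds therefore has dimension

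$$
x_k=k\Delta+4T^*\binom k2=\frac{k\,(n+2k-2)}{n-n_c}\,\bar\varepsilon+O(\bar\varepsilon^2). \tag{27}
$$

For $n>n_c$ and $d=a$, the theory is *asymptotically free*. Integrating Eq. (24) from a small bare coupling $T_0$, we find that strong coupling is reached at the length

$$
\xi\sim T_0^{\,b_2/(n-n_c)^2}\exp\frac1{(n-n_c)T_0}.
$$

For $n<n_c$ the flow is reversed, a regime that the $N=\infty$ solution cannot see. At $d=a$ the coupling decays logarithmically, and a manifold of extent $\ell$ has mass

$$
M\sim\ell^a(\ln\ell)^{-n_c/(n_c-n)} .
$$

This extends the behavior of dense loops with crossings [9] to all $D$.

For $n<n_c$ and $d$ slightly below $a$, the fixed point $T^*$ is positive and *stable*. It describes a critical phase, with fractal dimension (6) and contact exponents (27). Its correction-to-scaling exponent is minus the right-hand side of Eq. (5). At $N=0$ there are no finite manifolds, so $\Delta$ vanishes identically and Eq. (25) gives $d_f=d$. The saturation expected from Refs. [6,7] thus occurs at a weakly coupled fixed point. Although these manifolds are compact, the interface between two of them is fractal, with dimension $d-4(a-d)/n_c$ to first order.

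Like the $\varepsilon$-expansion in Eq. (1), these results are perturbative. Beyond the order checked here, the counterterm structure rests on power counting. We have reduced $I$ to a convergent integral for all $D$, but evaluated it only at $D=1$. Whether the fixed points on the two critical curves are analytically connected at finite $N$ is a nonperturbative question, which is debated even for loops [10].

---

[1] K. J. Wiese and M. Kardar, Eur. Phys. J. B **7**, 187 (1999); Nucl. Phys. B **528**, 469 (1998).

[2] A. M. Polyakov, Phys. Lett. B **59**, 79 (1975); E. Brézin and J. Zinn-Justin, Phys. Rev. B **14**, 3110 (1976); E. Brézin, J. Zinn-Justin and J. C. Le Guillou, Phys. Rev. B **14**, 4976 (1976).

[3] M. Kardar and D. R. Nelson, Phys. Rev. Lett. **58**, 1289 (1987); J. A. Aronovitz and T. C. Lubensky, Europhys. Lett. **4**, 395 (1987).

[4] F. David, B. Duplantier and E. Guitter, Nucl. Phys. B **394**, 555 (1993); Phys. Rev. Lett. **72**, 311 (1994); arXiv:cond-mat/9702136.

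[5] F. David and K. J. Wiese, arXiv:cond-mat/9602125; K. J. Wiese and F. David, arXiv:cond-mat/9608022.

[6] M. E. Cates, J. Phys. (Paris) **46**, 1059 (1985); T. A. Vilgis, Physica A **153**, 341 (1988).

[7] V. G. Rostiashvili, M. Rehkopf and T. A. Vilgis, arXiv:cond-mat/9809348; arXiv:cond-mat/9809350.

[8] S. F. Edwards, Proc. Phys. Soc. **88**, 265 (1966); A. N. Semenov and A. Johner, Eur. Phys. J. E **12**, 469 (2003); J. P. Wittmer *et al.*, arXiv:0704.1620.

[9] R. G. Petschek and P. Pfeuty, Phys. Rev. Lett. **58**, 1096 (1987); J. L. Jacobsen, N. Read and H. Saleur, Phys. Rev. Lett. **90**, 090601 (2003); A. Nahum, P. Serna, A. M. Somoza and M. Ortuño, Phys. Rev. B **87**, 184204 (2013).

[10] F. De Cesare and S. Rychkov, arXiv:2505.21611; arXiv:2602.10194.
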